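\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\hN}{\widehat{\mathcal{N}}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\gr}{\mathrm{gr}}

\title[Poincar\'e series and holes of affine monoids]{Poincar\'e series of plumbed 3-manifolds and holes of affine monoids: a direct proof}
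\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
L\'aszl\'o and Szil\'agyi expressed the equivariant parts of the reduced topological Poincar\'e series of a negative definite plumbed $3$-manifold through the holes of certain modules over an affine monoid. We give a short self-contained proof of their theorem. It consists of a telescoping sum along the strings of the graph and a geometric series at each node.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Gamma$ be a negative definite plumbing tree whose vertices have genus zero, and let $M$ be the rational homology sphere it defines. Write $\V$ for its vertex set and $\delta_v$ for the valency of $v$. The vertices of valency at least three are the \emph{nodes}, and they form the set $\N$. The graph determines a lattice $L=\Z\langle E_v\rangle_{v\in\V}$ with dual $L'=\Z\langle E_v^*\rangle_{v\in\V}$, and the quotient $H=L'/L$ is isomorphic to $H_1(M,\Z)$.

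The \emph{topological Poincar\'e series} $Z(\bt)$ is obtained by expanding
\begin{equation}\label{eq:zeta}
\prod_{v\in\V}(1-\bt^{E_v^*})^{\delta_v-2}
\end{equation}
at the origin, where $\bt^{y}=\prod_v t_v^{y_v}$ for $y=\sum_v y_vE_v$. Keeping the monomials whose exponents have a given class $h\in H$, and then putting $t_v=1$ for $v\notin\N$, we get the \emph{reduced series} $Z_h(\bt_\N)$.

\subsection{}
The series comes from the theory of normal surface singularities \cite{NPS}. N\'emethi \cite{NJEMS} recovered the Seiberg--Witten invariants of $M$ from it, and L\'aszl\'o and N\'emethi \cite{LN} showed that the reduced series suffice for this purpose. For graphs with two nodes they also related $Z_h(\bt_\N)$ to an affine monoid of rank two \cite[Section 7]{LN}.

For any number of nodes, L\'aszl\'o and Szil\'agyi \cite{LSzmon} attached to a lift $a\in L'$ of $h$ a module $\M_a$ over an affine monoid $\M_0$. Their main result \cite[Theorem 5.0.1]{LSzmon} consists of two rational formulas for $Z_h(\bt_\N)$ in terms of the holes of such modules. Formulas for the polynomial part defined in \cite{LSz} and for the Seiberg--Witten invariants follow from it. Polynomial parts were later studied by division in \cite{LSzdiv}, which takes the rational form as an input, and by duality in \cite{LNN}.

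\subsection{}
Our aim is a simpler proof of both formulas (Theorem \ref{thm:main}). The argument of \cite{LSzmon} has two stages, and we shorten each of them.

The first stage finds the coefficients of $Z_h(\bt_\N)$. In \cite{LSzmon} one has to decide which exponents of \eqref{eq:zeta} have class $h$. This uses determinantal relations among the $E_v^*$, a presentation of $H$, special `reduced' lifts and the inverse of the orbifold intersection matrix. We write the exponents as $a+l$ with $l\in L$, so that their class is automatically $h$, and we sum over the coordinates of $l$ outside the nodes. One telescoping identity then replaces all of these tools.

The second stage sums the series. In \cite{LSzmon} the holes are decomposed into translates of faces, the intersections of these families are determined, and inclusion--exclusion is applied first to the modules and then to the graded pieces of a filtration. We observe instead that the contribution of each lattice point of a fundamental box is a product of one-variable series, one for each node. Both formulas are obtained by multiplying out this product.

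The proof uses no result of \cite{LSzmon} and no structure theory of affine monoids. It applies to every lift $a$, reduced or not, and the second formula is obtained under a slightly weaker hypothesis.

\subsection{}
The objects and the statement are those of \cite{LSzmon}. So are the coefficient formula of Proposition \ref{prop:coef} for reduced lifts, the box, and the two binomial expansions used in Section \ref{s:rational}. Solving the intersection equations along a leg by a ceiling function is classical for star-shaped graphs, see Pinkham \cite{P} and N\'emethi \cite{NOSZ}, and it underlies the minimal cycles of \cite{LNred}. Related computations of coefficients appear in \cite[Section 7]{LN} and, for Newton nondegenerate singularities, in Sigur\dh sson's thesis \cite[Section 7.1]{S}. Tiling a simplicial cone by half-open boxes is a standard device, see \cite[Chapter 4]{St}.

\subsection{}
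Section \ref{s:graph} proves the telescoping identity, and Section \ref{s:series} derives the coefficients from it. Section \ref{s:monoid} introduces the modules and the product formula. The theorem is stated and proved in Section \ref{s:rational}. Section \ref{s:sw} records the consequences for polynomial parts and ends with an example. The proof of the theorem does not depend on any of the remarks.

\section{Plumbing graphs and their strings}\label{s:graph}

As in \cite[Section 5]{LSzmon}, we assume that $\Gamma$ has at least two nodes.

\subsection{Lattices and coordinates}
Put $b_v=(E_v,E_v)$. The dual basis is normalized by $(E_v^*,E_v)=-1$ and $(E_v^*,E_w)=0$ for $w\ne v$. It is well known that all the $E_w$-coordinates of $E_v^*$ are positive, so the reduced series is well defined. Let $\pi:L\otimes\R\to\R^{\N}=\R\langle E_n\rangle_{n\in\N}$ be the map which forgets the coordinates outside the nodes, and set
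$$\cC=\pi\big(\R_{\ge0}\langle E_v^*\rangle_{v\in\V}\big).$$

Fix $a=\sum_v a_vE_v^*\in L'$, let $h$ be its class, and put $\bc_a=\pi(a)$. For a cycle $l=\sum_v l_vE_v$ we have
\begin{equation}\label{eq:x}
a+l=\sum_{v\in\V}x_vE_v^*,\qquad\text{where}\quad x_v=a_v-b_vl_v-\sum_{w\text{ adjacent to }v}l_w .
\end{equation}

\subsection{Legs and chains}
Leave a node $n=v_0$ along one of its edges, and continue through vertices of valency two for as long as possible. The resulting path $\gamma=(v_0,v_1,\dots)$ is a \emph{string at $n$}. It is a \emph{leg} if it stops at a vertex $v_s$ of valency one ($s\ge1$), and a \emph{chain} if it stops at a node $v_{s+1}$ ($s\ge0$). In both cases $v_1,\dots,v_s$ are the vertices of $\gamma$ which are not nodes. For a leg, any coordinate with index $v_{s+1}$ is read as $0$. Let $\delta_{n,\N}\ge1$ be the number of chains at $n$, and put $\hN=\{n\in\N:\delta_{n,\N}\ge2\}$.

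For $0\le i\le s$ let $d_i>0$ be the determinant of minus the intersection matrix of $v_{i+1},\dots,v_s$. Thus $d_s=1$, and we put $d_{s+1}=0$. Expansion along the first row gives
\begin{equation}\label{eq:rec}
-b_{v_i}d_i=d_{i-1}+d_{i+1}\qquad(1\le i\le s).
\end{equation}
The pair $(\alpha_\gamma,\omega_\gamma)=(d_0,d_1)$ is the Seifert invariant of $\gamma$. For $\ell=\sum_n\ell_nE_n\in\R^\N$ define
$$
q_a(\ell,\gamma)=\frac{1}{\alpha_\gamma}\Big(\omega_\gamma\ell_{v_0}+\ell_{v_{s+1}}-\sum_{i=1}^s d_ia_{v_i}\Big).
$$

\begin{lemma}\label{lem:string}
Let $l\in L\otimes\R$ and $\ell=\pi(l)$. Then on every string $\gamma$ we have
$$\sum_{i=1}^s d_ix_{v_i}=\alpha_\gamma\big(l_{v_1}-q_a(\ell,\gamma)\big).$$
\end{lemma}

\begin{proof}
Put $W_i=d_il_{v_{i+1}}-d_{i+1}l_{v_i}$. By \eqref{eq:x} and \eqref{eq:rec}, $d_i(x_{v_i}-a_{v_i})=W_{i-1}-W_i$ for $1\le i\le s$. These terms add up to $W_0-W_s=\alpha_\gamma l_{v_1}-\omega_\gamma\ell_{v_0}-\ell_{v_{s+1}}$.
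\end{proof}

\section{Coefficients of the topological Poincar\'e series}\label{s:series}

\subsection{Definitions}
For $m,x\in\Z$ let $\beta_m(x)$ be the coefficient of $z^x$ in the power series $(1-z)^m$. It equals $(-1)^x\binom mx$ for $x\ge0$, and it vanishes for $x<0$. We write $\one(\cdot)$ for the indicator of a condition, so that $\beta_0(x)=\one(x=0)$ and $\beta_{-1}(x)=\one(x\ge0)$. Division by $1-z$ gives
\begin{equation}\label{eq:beta}
\sum_{j\ge0}\beta_m(x-j)=\beta_{m-1}(x).
\end{equation}
We define
\begin{align*}
\Z^\N(a)&=\{\ell\in\Z^\N\,:\,q_a(\ell,\gamma)\in\Z\text{ for every chain }\gamma\},\\
N_a(\ell,n)&=a_n-b_n\ell_n-\sum_{\gamma\text{ string at }n}\lceil q_a(\ell,\gamma)\rceil\qquad(\ell\in\Z^\N(a),\ n\in\N).
\end{align*}
Since $q_a(\ell+\ell',\gamma)=q_a(\ell,\gamma)+q_0(\ell',\gamma)$, the set $\Z^\N(a)$ is stable under translation by the group $\Z^\N(0)$.

\subsection{Summation along the strings}

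\begin{prop}\label{prop:coef}\leavevmode
\begin{enumerate}[(a)]
\item We have
$$Z_h(\bt_\N)=\sum_{\ell\in\Z^\N(a)}\bt^{\bc_a+\ell}\prod_{n\in\N}\beta_{\delta_{n,\N}-2}\big(N_a(\ell,n)\big).$$
\item If $\ell\in\Z^\N(a)$ and $N_a(\ell,n)\ge0$ for all $n\in\N$, then $\bc_a+\ell\in\cC$.
\end{enumerate}
\end{prop}

\begin{proof}
The exponents of class $h$ are the $a+l$ with $l\in L$, and the coefficient of $\bt^{a+l}$ in $Z(\bt)$ is $\prod_v\beta_{\delta_v-2}(x_v)$. Fix $\ell\in\Z^\N$. Call $l\in L$ \emph{admissible} if $\pi(l)=\ell$, $x_v=0$ whenever $\delta_v=2$, and $x_v\ge0$ whenever $\delta_v=1$. The coefficient of $\bt^{\bc_a+\ell}$ in $Z_h(\bt_\N)$ is then
\begin{equation}\label{eq:adm}
\sum_{l\text{ admissible}}\ \prod_{n\in\N}\beta_{\delta_n-2}(x_n).
\end{equation}

As $\ell$ is fixed, admissibility is a separate condition on each component $v_1,\dots,v_s$ of $\Gamma\setminus\N$. Let $\gamma$ be a string running through this component. For any integer value of $l_{v_1}$, the equations $x_{v_1}=\dots=x_{v_{s-1}}=0$ successively determine integers $l_{v_2},\dots,l_{v_s}$. Lemma \ref{lem:string} then gives $x_{v_s}=\alpha_\gamma(l_{v_1}-q_a(\ell,\gamma))$. Hence the remaining condition, the one at $v_s$, reads
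\begin{align*}
l_{v_1}&=q_a(\ell,\gamma)&&\text{if $\gamma$ is a chain},\\
l_{v_1}&=\lceil q_a(\ell,\gamma)\rceil+j_\gamma\ \text{ with }j_\gamma\in\Z_{\ge0}&&\text{if $\gamma$ is a leg}.
\end{align*}
This applies to either direction of a chain. For a chain with $s=0$ the first equation holds by the definition of $q_a$.

Thus admissible cycles exist exactly when $\ell\in\Z^\N(a)$. In that case they are freely parametrized by the numbers $j_\gamma\ge0$, one for each leg, and \eqref{eq:x} gives
$$x_n=N_a(\ell,n)-\sum_{\gamma\text{ leg at }n}j_\gamma .$$
By \eqref{eq:beta}, summing \eqref{eq:adm} over one $j_\gamma$ lowers the index of $\beta$ by one at the node carrying $\gamma$. There are $\delta_n-\delta_{n,\N}$ legs at $n$, so (a) follows.

For (b), take the admissible cycle with all $j_\gamma=0$. It has $x_v\ge0$ for every $v\in\V$, so $\bc_a+\ell=\pi(a+l)\in\cC$.
\end{proof}

\begin{remark}
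For reduced lifts, $\Z^\N(a)$ and $N_a$ are the objects of \cite[Section 3.4]{LSzmon}. There each pair of nodes joined by a chain is ordered, say $n<n'$, and $n_{n'}$ denotes the neighbour of $n$ towards $n'$. A reduced lift is supported on the nodes, the vertices of valency one and the vertices $n_{n'}$. So $\sum_i d_ia_{v_i}$ equals $a_u$ on a leg ending at $u$, it equals $\omega_\gamma a_{n_{n'}}$ on the chain $\gamma$ from $n$ to $n'$, and it equals $a_{n_{n'}}$ on the reversed chain. (For adjacent nodes, $a_{n_{n'}}$ is absorbed into $a_{n'}$.) Omitting the ceilings on the chains and writing $-\lceil q\rceil=\lfloor-q\rfloor$ on the legs gives their function $N_a$. Their congruences say that $q_a(\ell,\gamma)\in\Z$ for the reversed chains. By the proof above, the two directions of a chain impose the same condition.
\end{remark}

\section{Monoids, modules and a product formula}\label{s:monoid}

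\subsection{The modules and the box}
Following \cite[Section 4]{LSzmon}, put
$$
\M_a=\{\ell\in\Z^\N(a):N_a(\ell,n)\ge0\text{ for all }n\in\N\},\qquad
\overline\M_a=(\cC-\bc_a)\cap\Z^\N(a).
$$
Proposition \ref{prop:coef}(b) says that $\M_a\subseteq\overline\M_a$. The points of $\overline\M_a\setminus\M_a$ are the \emph{holes}. Both sets are modules over the monoid $\M_0$, but we shall not use this.

Let $\kappa=(\kappa_n)_{n\in\N}$ be nonnegative integers. We say that vectors $\{\fv_n\}_{n\in\N}$ in $\M_0$ are \emph{adapted to $(a,\kappa)$} if $\R_{\ge0}\langle\fv_n\rangle_{n\in\N}=\cC$ and, for all $\ell\in\overline\M_a$ and $n\in\N$,
\begin{align}
N_a(\ell+\fv_n,n')&=N_a(\ell,n')\qquad\text{for }n'\ne n,\label{eq:V1}\\
N_a(\ell+\fv_n,n)&\ge\kappa_n.\label{eq:V2}
\end{align}
For constant $\kappa$ these are the properties listed in \cite[Lemma 4.1.1]{LSzmon}, which form the hypothesis of the theorem. Given such vectors, we consider the finite set
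$$\cB_a=\Big(\sum_{n\in\N}[0,1)\,\fv_n-\bc_a\Big)\cap\Z^\N(a).$$

\subsection{The product formula}
A fraction with denominator $1-\bt^{\fv_n}$ stands for its expansion at the origin.

\begin{lemma}\label{lem:box}
Let $\{\fv_n\}$ be adapted to $(a,\kappa)$. For each $n\in\N$ let $\varphi_n:\Z\to\Z$ vanish on the negative integers and be constant on the integers $\ge\kappa_n$. Then
$$
\sum_{\ell\in\Z^\N(a)}\bt^\ell\prod_{n\in\N}\varphi_n\big(N_a(\ell,n)\big)
=\sum_{\ell\in\cB_a}\bt^\ell\prod_{n\in\N}\Big(\varphi_n\big(N_a(\ell,n)\big)+\varphi_n(\kappa_n)\frac{\bt^{\fv_n}}{1-\bt^{\fv_n}}\Big).
$$
\end{lemma}

\begin{proof}
Only points of $\M_a$ contribute to the left hand side, so we may sum over $\overline\M_a$. The vectors $\fv_n$ lie in $\Z^\N(0)$, and they form a basis of $\R^\N$ because $\cC$ spans $\R^\N$. Taking integer parts of coordinates in this basis, we see that $(\ell,m)\mapsto\ell+\sum_nm_n\fv_n$ is a bijection $\cB_a\times\Z_{\ge0}^\N\to\overline\M_a$. Repeated use of \eqref{eq:V1} gives
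$$N_a\Big(\ell+\sum_{n'}m_{n'}\fv_{n'},\,n\Big)=N_a(\ell+m_n\fv_n,n).$$
Therefore the left hand side equals
$$
\sum_{\ell\in\cB_a}\bt^\ell\prod_{n\in\N}\ \sum_{m_n\ge0}\varphi_n\big(N_a(\ell+m_n\fv_n,n)\big)\,\bt^{m_n\fv_n}.
$$
By \eqref{eq:V2}, every term of the inner sum with $m_n\ge1$ has coefficient $\varphi_n(\kappa_n)$.
\end{proof}

\begin{remark}
For completeness we check that adapted vectors exist. Define $\overline N_a(\ell,n)$ for $\ell\in\R^\N$ by omitting the ceilings from $N_a(\ell,n)$. For any real $l$ with $\pi(l)=\ell$, Lemma \ref{lem:string} gives
$$\overline N_a(\ell,n)=x_n+\sum_{\gamma\text{ string at }n}\frac1{\alpha_\gamma}\sum_{i=1}^s d_ix_{v_i}.$$
Hence $\overline N_a\ge0$ on $\cC-\bc_a$. By definiteness we can also choose $l$ with $x_v=0$ for all $v\notin\N$, and then we get $\bc_a+\ell=\sum_n\overline N_a(\ell,n)\pi(E_n^*)$. So $\cC$ is generated by the $\pi(E_n^*)$, and $\overline\M_a$ is cut out of $\Z^\N(a)$ by $\overline N_a\ge0$, which is its other description in \cite{LSzmon}.

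Now let $\fv_n=\pi(\lambda E_n^*)$, where $\lambda$ is a positive multiple of $|H|$. Lemma \ref{lem:string} for $a=0$ and $l=\lambda E_n^*\in L$ shows that every $q_0(\fv_n,\gamma)$ is an integer. Thus $\fv_n\in\Z^\N(0)$ and
$$N_a(\ell+\fv_n,n')-N_a(\ell,n')=\overline N_0(\fv_n,n')=\lambda\cdot\one(n=n').$$
In particular $\fv_n\in\M_0$. Since $N_a(\ell,n)\ge\overline N_a(\ell,n)-\delta_n\ge-\delta_n$ on $\overline\M_a$, these vectors are adapted to $(a,\kappa)$ for all $a$ at once, provided that $\lambda\ge\max_n(\kappa_n+\delta_n)$.
\end{remark}

\section{The rational form of $Z_h(\bt_\N)$}\label{s:rational}

\subsection{The theorem of L\'aszl\'o and Szil\'agyi}
Let $k=\sum_{n\in\hN}k_nE_n^*$ with $k_n\in\Z$, and put $k_n=0$ for $n\notin\hN$. For $r=1,2$ we write $0\le k\le\delta-r$ if $0\le k_n\le\delta_{n,\N}-r$ for all $n\in\hN$, and we abbreviate
$$(-1)^k\binom{\delta-r}{k}=\prod_{n\in\hN}\beta_{\delta_{n,\N}-r}(k_n).$$
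The numerators in the theorem are indexed by the sets
\begin{align*}
\M^-_{a,\I}&=\{\ell\in\cB_a: N_a(\ell,n)<0\text{ for }n\in\I\},\\
\gr_k\M^-_{a,\I}&=\{\ell\in\cB_{a-k}: N_a(\ell,n)<0\text{ for }n\in\I\setminus\hN,\ \ N_a(\ell,n)=k_n\text{ for }n\in\hN\},
\end{align*}
where $\I\subseteq\N$, and in the second case $\I\supseteq\hN$.

\begin{thm}[{\cite[Theorem 5.0.1]{LSzmon}}]\label{thm:main}
Let $a\in L'$ be any lift of $h\in H$.
\begin{enumerate}[(a)]
\item If $\{\fv_n\}$ is adapted to $(a-k,0)$ for all $0\le k\le\delta-1$, then
$$
Z_h(\bt_\N)=\sum_{0\le k\le\delta-1}(-1)^k\binom{\delta-1}{k}\sum_{\I\subseteq\N}(-1)^{|\I|}\,
\frac{\sum_{\ell\in\M^-_{a-k,\I}}\bt^{\bc_a+\ell}}{\prod_{n\notin\I}(1-\bt^{\fv_n})}.
$$
\item Let $\kappa_n=\one(n\in\hN)$. If $\{\fv_n\}$ is adapted to $(a-k,\kappa)$ for all $0\le k\le\delta-2$, then
$$
Z_h(\bt_\N)=\sum_{0\le k\le\delta-2}(-1)^k\binom{\delta-2}{k}\sum_{\hN\subseteq\I\subseteq\N}(-1)^{|\I\setminus\hN|}\,
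\frac{\sum_{\ell\in\gr_k\M^-_{a,\I}}\bt^{\bc_a+\ell}}{\prod_{n\notin\I}(1-\bt^{\fv_n})}.
$$
\end{enumerate}
\end{thm}

In \cite{LSzmon} the lift is reduced, and part (b) assumes \eqref{eq:V2} with $\kappa_n=1$ at every node. That assumption implies ours.

\begin{proof}
The function $q_a$ does not involve the coefficients of $a$ at the nodes. Hence $\Z^\N(a-k)=\Z^\N(a)$ and $N_{a-k}(\ell,n)=N_a(\ell,n)-k_n$. We substitute
$$
\beta_{\delta_{n,\N}-2}(x)=\sum_{k_n=0}^{\delta_{n,\N}-1}\beta_{\delta_{n,\N}-1}(k_n)\,\one(x-k_n\ge0)
\quad\text{or}\quad
\beta_{\delta_{n,\N}-2}(x)=\sum_{k_n=0}^{\delta_{n,\N}-2}\beta_{\delta_{n,\N}-2}(k_n)\,\one(x-k_n=0)
$$
into Proposition \ref{prop:coef}(a) at the nodes $n\in\hN$. The first identity is \eqref{eq:beta} and serves for (a). The second is trivial and serves for (b). At the other nodes the factor is already $\beta_{-1}(x)=\one(x\ge0)$.

Put $(r,\J)=(1,\emptyset)$ in case (a) and $(r,\J)=(2,\hN)$ in case (b). In both cases we obtain
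$$
Z_h(\bt_\N)=\sum_{0\le k\le\delta-r}(-1)^k\binom{\delta-r}{k}\sum_{\ell\in\Z^\N(a-k)}\bt^{\bc_a+\ell}\prod_{n\in\N}\varphi_n\big(N_{a-k}(\ell,n)\big),
$$
where $\varphi_n(x)=\one(x=0)$ for $n\in\J$ and $\varphi_n(x)=\one(x\ge0)$ for $n\notin\J$. By Lemma \ref{lem:box}, applied to $a-k$ with $\kappa_n=\one(n\in\J)$, the inner sum equals
$$
\sum_{\ell\in\cB_{a-k}}\bt^{\bc_a+\ell}\prod_{n\in\J}\one\big(N_{a-k}(\ell,n)=0\big)\prod_{n\notin\J}\Big(\frac1{1-\bt^{\fv_n}}-\one\big(N_{a-k}(\ell,n)<0\big)\Big).
$$
Multiply out the last product, and let $\I$ consist of $\J$ and the nodes at which the indicator is chosen. The corresponding term has sign $(-1)^{|\I\setminus\J|}$ and denominator $\prod_{n\notin\I}(1-\bt^{\fv_n})$. Its indicators restrict $\ell$ to $\M^-_{a-k,\I}$ in case (a), and to $\gr_k\M^-_{a,\I}$ in case (b).
\end{proof}

\begin{remark}
The sums over $k$ and $\I$ can be avoided altogether. Suppose that $\{\fv_n\}$ is adapted to $(a,\kappa)$ with $\kappa_n=\delta_{n,\N}-1$. Then Lemma \ref{lem:box} applies directly to $\varphi_n=\beta_{\delta_{n,\N}-2}$, and Proposition \ref{prop:coef}(a) becomes a single fraction:
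\begin{equation}\label{eq:single}
Z_h(\bt_\N)=\frac{\sum_{\ell\in\cB_a}\bt^{\bc_a+\ell^+}\prod_{n\in\hN}\beta_{\delta_{n,\N}-2}\big(N_a(\ell,n)\big)}{\prod_{n\notin\hN}(1-\bt^{\fv_n})},
\qquad \ell^+=\ell+\sum_{\substack{n\notin\hN\\ N_a(\ell,n)<0}}\fv_n .
\end{equation}
There is no cancellation in the numerator, since the points $\ell^+$ are distinct modulo $\Z\langle\fv_n\rangle_{n\in\N}$.
\end{remark}

\section{Polynomial parts and Seiberg--Witten invariants}\label{s:sw}

\subsection{Preliminary results}
As in \cite{LSzmon}, the applications combine the theorem with known facts about the polynomial part $P_h(\bt_\N)$ of \cite{LSz}. We quote two such facts. Neither was used above.

Regard $\N$ as a tree whose edges are the chains. For $y\in\R^\N$ let $\mathfrak s(y)$ be the number of connected components of the subgraph induced on $\{n:y_n\ge0\}$.
\begin{enumerate}[(i)]
\item If $\sum_yw(y)\bt^y$ is the expansion at infinity of the rational function $Z_h(\bt_\N)$, then $P_h(\bt_\N)=\sum_y\mathfrak s(y)w(y)\bt^y$. See \cite[Section 3.2]{LSzdiv}, where each component is counted through its vertex closest to a fixed root.
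\item $P_h(1)$ is the normalized Seiberg--Witten invariant
$$\mathfrak{sw}^{norm}_h(M)=-\frac{(K+2r_h)^2+|\V|}{8}-\mathfrak{sw}_{-h*\sigma_{can}}(M).$$
Here $K$ is the canonical class, $\sigma_{can}$ is the canonical $spin^c$-structure, and $r_h$ is the lift of $h$ in $\sum_v[0,1)E_v$. See \cite{LSz}, or \cite[Section 2.4]{LSzdiv}.
\end{enumerate}

\subsection{The formulas}
For $y\in\R^\N$ and $\J\subseteq\N$ put
$$
Pol_{(y,\J)}(\bt_\N)=(-1)^{|\J|}\sum_{m\in\Z_{>0}^{\J}}\mathfrak s(y-m\cdot\fv)\,\bt^{\,y-m\cdot\fv},\qquad m\cdot\fv=\sum_{n\in\J}m_n\fv_n .
$$
The sum is finite because the $\fv_n$ have positive coordinates.

\begin{cor}
Under the hypothesis of Theorem \ref{thm:main}(b),
$$
P_h(\bt_\N)=\sum_{0\le k\le\delta-2}(-1)^k\binom{\delta-2}{k}\sum_{\hN\subseteq\I\subseteq\N}(-1)^{|\I\setminus\hN|}\sum_{\ell\in\gr_k\M^-_{a,\I}}Pol_{(\bc_a+\ell,\,\N\setminus\I)}(\bt_\N),
$$
and the value of the right hand side at $\bt_\N=1$ is $\mathfrak{sw}^{norm}_h(M)$.
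\end{cor}

\begin{proof}
At infinity, $1/(1-\bt^{\fv_n})$ expands as $-\sum_{m>0}\bt^{-m\fv_n}$. Insert this into Theorem \ref{thm:main}(b), and apply (i) and (ii).
\end{proof}

These are the formulas of \cite[Corollaries 6.3.1 and 6.3.2]{LSzmon}. There $Pol$ is described by divisions in one and two variables, the lift satisfies $\bc_a\in[0,1)^\N$, and the common factor $\bt^{\bc_a}$ is left out.

\subsection{Example}
We compare \eqref{eq:single} with the computation in \cite[Section 6.5]{LSzmon}. The graph has three nodes $n_1,n_2,n_3$ decorated by $-1$. A $(-9)$-vertex joins $n_1$ to $n_2$, and a $(-12)$-vertex joins $n_2$ to $n_3$. Each of $n_1$ and $n_3$ carries two one-vertex legs, decorated by $-2$ and $-3$, and $n_2$ carries one, decorated by $-3$. Let $a$ be the sum of the $E_u^*$ over the two $(-3)$-vertices $u$ adjacent to $n_1$ and $n_3$, so that $\bc_a=(18,6,10)$.

The vectors $(21,6,6)$, $(12,6,6)$, $(6,3,9)$ are adapted to $(a,\kappa)$ with $\kappa=(0,1,0)$. The box $\cB_a$ consists of $(-14,-4,-8)$ and $(0,0,0)$, where $N_a=(0,0,0)$, and of the hole $(-1,1,-1)$, where $N_a=(-1,0,-1)$. Hence
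$$
Z_h(\bt_\N)=\frac{\bt^{(4,2,2)}+\bt^{(18,6,10)}+\bt^{(44,16,24)}}{(1-\bt^{(21,6,6)})(1-\bt^{(6,3,9)})}.
$$
In the expansion at infinity, only the last monomial of the numerator produces exponents with a nonnegative coordinate. We get
$$P_h(\bt_\N)=\bt^{(17,7,9)}+\bt^{(11,4,0)}+\bt^{(5,1,-9)}+\bt^{(-4,1,3)}$$
and $\mathfrak{sw}^{norm}_h(M)=4$, in agreement with \cite{LSzmon}.

\end{document}
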